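\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Existence and breakdown of traveling waves for Darcy flow]{On the existence and breakdown of large periodic traveling waves in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic waves traveling on a two-dimensional layer of fluid that obeys Darcy's law, has no surface tension, and is driven by a bulk force and a surface pressure of variable amplitude. Under an ellipticity condition, Nguyen and Stevenson produced a continuum of such waves along which the amplitude, a norm of the surface, or the distortion of its conformal parametrization is unbounded. We determine which of these alternatives occur. The norm never blows up at finite amplitude. If the bulk force is irrotational, and in particular if it is absent, nothing breaks down: there is exactly one wave for each amplitude and each conformal depth. For rotational forces the distortion can blow up, and large amplitudes may admit no wave at all. For a vertically localized surface pressure and nonzero speed we remove the ellipticity condition: a unique generalized wave always exists, and its surface is regular away from the zeros of an explicit vector field. Finally, for pressures that do not depend on height we find the exact range of mean depths that carry a wave.
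\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations of motion in the traveling frame}

A layer of incompressible fluid lies in a porous medium above an impermeable flat bed. It is acted on by gravity, a bulk force, and a pressure applied to its free surface. The last two are periodic in the horizontal variable and translate at a constant speed. We seek flows that are steady in the frame of the forcing.

Let $\T=\R/\Z$. The unknowns are a domain $\Omega\subset\T\times(0,\infty)$, bounded by the bed $\{y=0\}$ and a free surface $\Sigma$ with normal $\nu$, a velocity $v$, and a pressure $p$. In nondimensional form they satisfy
\begin{equation}\label{darcy}
\begin{cases}
\nabla\cdot v=0\ \text{ and }\ v+\nabla p=-ge_2+\kappa f&\text{in }\Omega,\\
v\cdot e_2=0&\text{on }\{y=0\},\\
(v-ce_1)\cdot\nu=0\ \text{ and }\ p=\kappa\phi&\text{on }\Sigma.
\end{cases}
\end{equation}
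The speed $c\ge0$ and the gravity $g\ge0$ are not both zero, and $\kappa\ge0$ is the amplitude. The profiles $f\in C^4(\T\times\R;\R^2)$ and $\phi\in C^4(\T\times\R)$ are fixed. Unless stated otherwise, $C^4$ is the Banach space of functions with bounded derivatives.

The data enter our analysis only through the vector field
\begin{equation}\label{defb}
b_\kappa=\kappa(f-\nabla\phi)-ce_1-ge_2.
\end{equation}
The ellipticity condition of Nguyen and Stevenson \cite{NS} is
\begin{equation}\label{ell}
[\,g>0\text{ and }\partial_2\phi\ge f_2\,]\quad\text{or}\quad[\,c>0\text{ and }\partial_1\phi\ge f_1\,].
\end{equation}
It implies that $e\cdot b_\kappa\ge\delta>0$ for all $\kappa\ge0$, with $(e,\delta)=(-e_2,g)$ or $(-e_1,c)$.

\subsection{Literature survey}

The rigorous theory of forced viscous traveling waves began with Leoni and Tice \cite{LT}. For Darcy flow, Nguyen and Tice \cite{NT} constructed small waves, and Nguyen \cite{Ng} obtained large ones in the presence of surface tension. For $f=0$ and $\phi=\phi(x)$, Brownfield and Nguyen \cite{BrN} found large waves of small speed, in every dimension, by perturbing a stationary state. Banihashemi and Nguyen \cite{BaN} adapted that method to the Stokes and Navier--Stokes equations. The closest work to ours is \cite{NS}, which treats \eqref{darcy} at any speed by degree theory and is recalled in Section \ref{sec:main}. We know of no earlier result that gives waves for all amplitudes at a fixed nonzero speed, or that shows breakdown to occur.

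Our methods have several sources. Irrotational forcing leads to a nonlinear Riemann--Hilbert problem. The scheme of solving such problems by linear theory, a priori bounds, and continuation is classical; see Shnirelman \cite{Sh}, Forstneri\v c \cite{Fo}, Wegert \cite{We}, and Efendiev and Wendland \cite{EW}. Steady Hele-Shaw flows in an external potential were reduced to Riemann--Hilbert problems by Entov and Etingof \cite{EE}. Our estimates for general forcing are motivated by Gromov's compactness theorem for holomorphic curves \cite{Gr}; a link between such curves and Hele-Shaw flow appears in Ross and Witt Nystr\"om \cite{RW}. We also borrow Widman's hole filling \cite{Wi}, the idea of the sliding method \cite{BeN}, and the nondegeneracy argument for the obstacle problem \cite{Ca}. Our generalized waves are akin to weak solutions of dam problems, studied by Chipot \cite{Ch} and Challal and Lyaghfouri \cite{CL}. Our example of breakdown imitates Hele-Shaw flow with suction \cite{GV}.

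\subsection{Conformal and complex reformulations}

We use the coordinates of \cite{NS} and identify $\R^2$ with $\C$. Fix $\alpha\in(0,1)$ and a conformal depth $h>0$. Let $S=\T\times(0,h)$, with variable $\zeta=w+iz$. We call $\{z=h\}$ the \emph{top} and $\{z=0\}$ the \emph{bottom}.

For $\psi$ in the space $\mathring C^{1,\alpha}(\T)$ of functions with mean zero, let $\mathcal E\psi\in C^{1,\alpha}(\overline S)$ be the periodic holomorphic function that is real with mean zero on the bottom and has imaginary part $\psi$ on the top. Put $R=R_\psi=\zeta+\mathcal E\psi$. The admissible set $\cU$ consists of those $\psi$ for which $R:\overline S\to\T\times[0,\infty)$ is injective and $R'$ has no zero in $\overline S$. Admissibility is an open condition in $(\psi,h)$, because embeddings form an open set in the $C^1$ topology.

Let $\Omega=R(S)$ and $U=(p-\kappa\phi)\circ R$. The relative velocity $v-ce_1=b_\kappa-\nabla(p-\kappa\phi)$ pulls back to $b_\kappa(R)\overline{R'}-\nabla U$. This field is divergence free and tangent to the top and bottom. It therefore equals $i\nabla\Psi$, where $\Psi$ is periodic, zero on the top, and constant on the bottom. With $\Theta=U+i\Psi$ and $2\dbar=\partial_w+i\partial_z$, system \eqref{darcy} becomes
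\begin{equation}\label{P}
2\dbar\Theta=b_\kappa(R)\overline{R'}\ \text{ in }S,\qquad\Theta=0\ \text{ on the top},\qquad\Im\Theta\text{ is constant on the bottom}.
\end{equation}
We call $\psi\in\mathring C^{1,\alpha}(\T)$ a \emph{solution} if \eqref{P} holds for some $\Theta\in C^{1,\alpha}(\overline S)$, and a \emph{classical wave} if in addition $\psi\in\cU$. The substitution $q=U+g(\Im R-h)+\kappa\phi(R)$ turns \eqref{P} into the flattened system of \cite[Section 1.3]{NS}. Our solutions are thus exactly those of the pseudodifferential equation studied there.

We shall also need a weaker notion. Let $\cK$ be the set of injective holomorphic maps $R$ on the strip $\{|z|<h\}$ that are real on $\R$ and such that $R-\zeta$ is $1$-periodic with mean zero on $\R$. Suppose that $f=0$ and $c>0$, and put $F=cx+gy+\kappa\phi$. A \emph{generalized wave} is a map $R\in\cK$ such that $R-\zeta$ is bounded and, for some $\lambda\in\R$,
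\begin{equation}\label{gen}
F(R(w+iz))-cw\to\lambda\quad\text{uniformly in $w$ as }z\uparrow h.
\end{equation}
Its surface is $\Sigma=\partial R(S)\setminus\{y=0\}$. The pressure $p=c\Re R^{-1}+\lambda-cx-gy$ and the stream function $c\Im R^{-1}$ are then continuous up to $\Sigma$, where the first equals $\kappa\phi$ and the second is constant. Classical waves are generalized waves by Lemma \ref{lem:RH} below.

\subsection{Main results and discussion}\label{sec:main}

Under \eqref{ell}, Nguyen and Stevenson prove \cite[Proposition 3.2]{NS} that there is an unbounded connected set $\cC\subset[0,\infty)\times\mathring C^{1,\alpha}(\T)$ of solutions $(\kappa,\psi)$ containing $(0,0)$. (Their parameter is a square root of $\kappa$.) Their main theorem states that, for $0<\ep\le1/2$,
\begin{equation}\label{blow}
\kappa+\|\psi\|_{H^{1/2+\ep}}+\mathscr D(\psi)
\end{equation}
is unbounded on the classical waves in $\cC$. Here the distortion $\mathscr D(\psi)$ is the Lipschitz constant of the inverse of $w\mapsto R(w+ih)$. When $f=0$ they replace $H^{1/2+\ep}$ by $C^\ep$. Our first theorem deletes the middle term of \eqref{blow}.

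\begin{thm}[A priori bounds for general forcing]\label{T1}
Assume \eqref{ell}. The following hold.
\begin{enumerate}
\item For $\kappa_0<\infty$ and $0<\beta<1$, the classical waves with $\kappa\le\kappa_0$ form a bounded subset of $C^{1,\beta}(\T)$.
\item Either $\cC$ consists of classical waves and contains one for every $\kappa\ge0$, or a sequence of classical waves in $\cC$ converges in $\R\times C^{1,\alpha}$ to a solution for which $R'$ vanishes at a point of the top or $R$ is not injective on the top.
\item The first alternative holds under either of the conditions
\begin{equation}\label{signs}
\Big[c>0,\ \curl f\ge0,\ \int_\T f_1(x,0)\,dx\le0\Big]\quad\text{or}\quad\big[g>0,\ \partial_2\phi\ge f_2,\ \Delta\phi\ge\nabla\cdot f\big].
\end{equation}
\end{enumerate}
\end{thm}

For irrotational forcing the last term of \eqref{blow} can be deleted too, and \eqref{ell} can be relaxed to the nonvanishing of $b_\kappa$. Define
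\[
\kappa_*=\inf\Big\{\kappa\ge0:\ \inf_{y\ge0}|b_\kappa|=0\Big\}\in(0,\infty].
\]

\begin{thm}[Global existence and uniqueness]\label{T2}
Let $\curl f=0$. For every $\kappa\in[0,\kappa_*)$ and $h>0$ there is exactly one classical wave, and it is a $C^1$ function of $(\kappa,h)$. If \eqref{ell} holds, then $\kappa_*=\infty$ and $\cC$ is the curve formed by these waves. If $f=0$ and \eqref{ell} holds, no bound on $\phi$ or its derivatives at infinity is needed.
\end{thm}

For example, take $c>0$, $f=0$, and $\phi=\sin2\pi(x+ky)$ with $k\notin\{0,g/c\}$. Then \eqref{ell} fails, but $\kappa_*=\infty$. One might hope for classical waves at all amplitudes whenever \eqref{ell} holds, or whenever $f=0$ and $c>0$. Both statements are false.

\begin{thm}[Sharpness]\label{T3}
The following hold.
\begin{enumerate}
\item For every $c$, $g$, and $h$ there is a smooth compactly supported $f$ such that \eqref{ell} holds with $\phi=0$, but no classical wave exists for any sufficiently large $\kappa$. The second alternative of Theorem \ref{T1} therefore occurs.
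\item Let $c>0$, $f=0$, and $\phi=\sin2\pi(x+gy/c)$. Then $\kappa_*=c/2\pi$, and no classical wave exists for any $\kappa\ge\kappa_*$ and any $h$.
\end{enumerate}
\end{thm}

If the pressure is localized in height, the waves can nevertheless be continued to all amplitudes without any ellipticity.

\begin{thm}[Waves without ellipticity]\label{T4}
Let $c>0$ and $f=0$, and let $\phi$ vanish for large $y$. For every $\kappa\ge0$ and $h>0$ there is exactly one generalized wave. It depends continuously on $\kappa$, in the topology of locally uniform convergence. Its surface is an embedded $C^{1,\alpha}$ arc near every point at which $b_\kappa\ne0$. The wave is classical if and only if its surface contains no zero of $b_\kappa$.
\end{thm}

Our last theorem concerns the setting of \cite{BrN}, in which the mean depth is prescribed in place of $h$.

\begin{thm}[The exact range of mean depths]\label{T5}
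Let $c,g>0$, $f=0$, $\phi=\phi(x)$, and $\kappa\ge0$. The surface of every classical wave is a graph $y=\eta(x)$. A classical wave with $\int_\T\eta=m$ exists if and only if $m>\int_\T\eta_*$, where
\[
\eta_*(x)=g^{-1}\max_{s\ge0}\big(\kappa\phi(x-s)-\kappa\phi(x)-cs\big).
\]
This wave is unique.
\end{thm}

In two dimensions this removes the smallness of the speed from the finite depth existence theorem of \cite{BrN}, whose separation condition is the limit of ours as $c\to0$. It also settles, for these pressures, the question of overturning left open in \cite{NS}. We do not address stability. For rotational forcing we do not prove uniqueness, and we do not decide which of the two degeneracies occurs in Theorem \ref{T3}(1).

Two observations drive the proofs. First, multiplying \eqref{P} by the holomorphic function $R'$ turns its left side into a divergence and its right side into $b_\kappa(R)|R'|^2$. When $b_\kappa$ lies in a half-plane, this yields an area bound and a Caccioppoli inequality. Second, when $b_\kappa=-\nabla F$, the equation says that $F$ is an affine function of $w$ along the surface. If this affine function is nonconstant, the surface cannot touch itself, and two waves can be compared by the argument principle.

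Section \ref{sec:prelim} contains the local estimates. Section \ref{sec:large} treats general and then irrotational forcing. Section \ref{sec:further} contains the refinements and the proofs of the five theorems.

\subsection{Conventions of notation}

We write $u\cdot v=\Re(\bar uv)$, $\curl f=\partial_1f_2-\partial_2f_1$, and $|\nabla\Theta|^2=|\nabla U|^2+|\nabla\Psi|^2$. Thus $|2\dbar\Theta|^2\le2|\nabla\Theta|^2$. Maps between cylinders are lifted to the plane when convenient, and $R$ is extended across the bottom by reflection. For $\zeta_0$ on the top, $D_r(\zeta_0)$ is the half-disc $\{|\zeta-\zeta_0|<r,\ z<h\}$. We put $d(\zeta)=h-z$. Constants $C$ depend only on the bounds in the hypotheses. For classical facts on conformal maps we refer to \cite{Po}, and for maximum principles to \cite{GT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Univalent maps}

\begin{lem}[Interior control]\label{lem:K}
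Each $R\in\cK$ has $R'>0$ on $\R$, has $\Im R>0$ in $S$, and satisfies
\begin{equation}\label{koebe}
\big|\log|R'|\big|\le\frac2h+4\log\frac h{h-|z|}.
\end{equation}
The class $\cK$ is compact under locally uniform convergence, and it contains $R_\psi$ for every $\psi\in\overline{\cU}$.
\end{lem}

\begin{proof}
On $\R$ the derivative $R'$ is real, nonzero, and of mean $1$. So it is positive, and it equals $1$ somewhere in each period. Since $R(\R)=\R$, injectivity gives $\Im R>0$ in $S$. Bieberbach's inequality gives $|R''/R'|\le4/(h-|z|)$, and \eqref{koebe} follows by integration. Compactness follows from the theorems of Montel and Hurwitz. For $\psi\in\cU$ we have $R_\psi\in\cK$ by reflection, and compactness extends this to $\overline{\cU}$.
\end{proof}

\begin{lem}[Criteria for admissibility]\label{lem:adm}
Let $\psi\in\mathring C^{1,\alpha}(\T)$ and $R=R_\psi\in\cK$. Then $\psi\in\cU$ if either of the following holds.
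\begin{enumerate}
\item On the top, $R$ is injective and $R'\neq0$.
\item There is a continuous vector field $X$ such that $X(R)\cdot R'$ has no zero on the top.
\end{enumerate}
\end{lem}

\begin{proof}
The map $R$ is open and injective on $\{|z|<h\}$. Hence no point of this strip has the same image as a point of the top, and (1) suffices.

Assume (2). Then $R'\ne0$ on the top. Suppose that two points $\zeta_1\neq\zeta_2$ of the top have the same image. Small half-discs about them have disjoint images, which to first order are half-discs with inner normals $-iR'(\zeta_j)$. So $R'(\zeta_1)$ is a negative multiple of $R'(\zeta_2)$. This is impossible, because $X(R)\cdot R'$ has constant sign.
\end{proof}

We also record the length--area lemma. If $\int_{D_{\sqrt\rho}}|R'|^2\le A$ with $\rho<1$, then for some $r\in(\rho,\sqrt\rho)$ the image of the curved side of $D_r$ has length at most
\begin{equation}\label{LA}
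\big(2\pi A/\log(1/\rho)\big)^{1/2}.
\end{equation}

\subsection{Regularity at the free surface}

The next estimate is used in all of our existence results.

\begin{prop}[Local regularity]\label{prop:reg}
Let $R$ be holomorphic in $D_r=D_r(\zeta_0)$. Let $\Theta\in H^1(D_r)$ vanish on the flat side and satisfy $2\dbar\Theta=b(R)\overline{R'}$ and $\|\nabla\Theta\|_{L^2}\le M$. Suppose that, on $R(D_r)$, the field $b$ is bounded by $M$, is $M$-Lipschitz, and satisfies $e\cdot b\ge\delta>0$ for a unit vector $e$. Then for $0<\beta<1$,
\[
\|R'\|_{C^\beta(D_{r/2})}\le C(r,M,\delta,\beta).
\]
\end{prop}

\begin{proof}
Note that $\delta|R'|\le\sqrt2|\nabla\Theta|$. For $0<s<1$, let $(A_s)$ be the assertion that $|R'|\le Cd^{s-1}$ on each smaller half-disc $D_{r'}$, with $C$ also depending on $r'$.

\emph{Step 1: $(A_s)$ holds for some $s>0$.} Let $\zeta_1$ lie on the flat side, with $D_{2\rho}(\zeta_1)\subset D_r$. Take a cutoff $\chi$ that equals $1$ for $|\zeta-\zeta_1|\le\rho$, vanishes for $|\zeta-\zeta_1|\ge2\rho$, and has $|\nabla\chi|\le2/\rho$. Since $\chi^2\Theta\in H^1_0$ and $R'\in L^2$ is holomorphic, $\int R'\,\dbar(\chi^2\Theta)=0$. That is,
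\[
\int\chi^2b(R)|R'|^2=-2\int\chi\,(2\dbar\chi)\,\Theta R'.
\]
Taking the component along $e$ gives $\delta\|\chi R'\|_{L^2}\le2\|\Theta\nabla\chi\|_{L^2}$. Since $\chi\Theta\in H_0^1$, it follows that
\[
\|\nabla(\chi\Theta)\|_{L^2}=\|2\dbar(\chi\Theta)\|_{L^2}\le(1+2M/\delta)\|\Theta\nabla\chi\|_{L^2}.
\]
Put $E(\rho)=\int_{D_\rho(\zeta_1)}|\nabla\Theta|^2$. Wirtinger's inequality on half-circles, at whose ends $\Theta$ vanishes, now gives $E(\rho)\le K(E(2\rho)-E(\rho))$ with $K=K(M,\delta)$. Thus $E(\rho)\le\frac K{K+1}E(2\rho)$, and iteration gives $E(\rho)\le C\rho^{2s}$ for some $s\in(0,1/2)$. The mean value inequality for $|R'|^2$ yields $(A_s)$. We decrease $s$ so that it is not a power of $2$.

\emph{Step 2: $(A_s)$ implies $|R''|\le Cd^{2s-2}$ on each $D_{r'}$.} By $(A_s)$ and integration, $R$ is bounded in the $C^s$ seminorm on smaller half-discs. Fix a cutoff $\chi$ that is compactly supported in $|\zeta-\zeta_0|<r$ and equals $1$ for $|\zeta-\zeta_0|\le(r+r')/2$. Write $\zeta^*=\bar\zeta+2ih$ for reflection in the top. For $\xi\in D_{r'}$ put $k(\zeta)=(\zeta-\xi^*)^{-3}$. Then
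\begin{equation}\label{two}
\int\chi k\,b(R)\overline{R'}=O(1)\qquad\text{and}\qquad\int\chi k\,\overline{R'}=-\frac\pi2\overline{R''(\xi)}+O(1).
\end{equation}
The first identity is $\int\dbar(\chi k\Theta)=0$. For the second, write $\bar k=-\frac12\dbar(\zeta^*-\xi)^{-2}$, integrate by parts, use $\zeta^*=\zeta$ on the top, and apply the Cauchy--Pompeiu formula to $\chi R'$. This is valid if $R'$ is smooth up to the boundary, and extends to $R'\in L^2$ by dilation. In both identities the errors are integrals of $\Theta$ or $R'$ against bounded kernels over the support of $\nabla\chi$.

Multiply the second identity in \eqref{two} by $b(R(\xi))$ and subtract it from the first. Since $|\zeta-\xi|\le|\zeta-\xi^*|$,
\[
\frac{\pi\delta}2|R''(\xi)|\le C+C\int_{\{z<h\}}d(\zeta)^{s-1}|\zeta-\xi^*|^{s-3}\,dw\,dz\le Cd(\xi)^{2s-2}.
\]
The integral converges because $0<s<1$, and it is evaluated by scaling.

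\emph{Step 3.} If $2s<1$, integrating the bound of Step 2 gives $(A_{2s})$. After finitely many steps $2s>1$, and integration shows that $R'$ is bounded on smaller half-discs. Then $(A_s)$ holds with $s=(1+\beta)/2$. Step 2 gives $|R''|\le Cd^{\beta-1}$, which implies the $C^\beta$ bound.
\end{proof}

\section{Analysis of large solutions}\label{sec:large}

\subsection{General forcing}

Throughout this subsection $b=b_\kappa$. If $V$ is periodic, holomorphic in $S$, and continuous on $\overline S$, then \eqref{P} and the divergence theorem give
\begin{equation}\label{moment}
\int_Sb(R)\overline{R'}\,V=-i\int_\T\Theta(w)V(w)\,dw.
\end{equation}

\begin{prop}[A priori estimate in a half-plane]\label{prop:apriori}
Suppose that $\|b\|_{C^1}\le M$ and $e\cdot b\ge\delta>0$ for a unit vector $e$. Then every classical wave satisfies $\|\psi\|_{C^{1,\beta}}\le C(M,\delta,h,\beta)$ for $0<\beta<1$.
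\end{prop}

\begin{proof}
Since $\Psi$ is constant on the top and on the bottom, $\int_S\det\nabla\Theta=0$. Hence
\[
\|\nabla\Theta\|_{L^2}=\|2\dbar\Theta\|_{L^2}\le M\|R'\|_{L^2}.
\]
Take $V=R'$ in \eqref{moment}. Using \eqref{koebe} on the bottom and $\Theta=0$ on the top, we get
\[
\delta\|R'\|_{L^2}^2\le e^{2/h}\int_\T|\Theta(w)|\,dw\le e^{2/h}\sqrt h\,\|\nabla\Theta\|_{L^2}\le e^{2/h}\sqrt h\,M\|R'\|_{L^2}.
\]
So $\|\nabla\Theta\|_{L^2}\le C$, and Proposition \ref{prop:reg} applies at every point of the top.
\end{proof}

\begin{prop}[Sign conditions]\label{prop:sign}
Under either condition in \eqref{signs}, every solution with $\psi\in\overline{\cU}$ is a classical wave.
\end{prop}

\begin{proof}
Write $B=b(R)\overline{R'}$. By \eqref{P},
\[
B_1=\partial_wU-\partial_z\Psi,\qquad B_2=\partial_zU+\partial_w\Psi,\qquad\Delta\Theta=|R'|^2(\nabla\cdot b+i\curl b)(R).
\]
Under the first condition $\Psi$ is subharmonic, so $J(z)=\int_\T\partial_z\Psi\,dw$ is nondecreasing. Moreover $J(0)=-\int_\T b_1(x,0)\,dx>0$. The constant value of $\Psi$ on the bottom is therefore $-\int_0^hJ<0$. The maximum principle and Hopf's lemma give $\partial_z\Psi>0$ on the top. There $b(R)\cdot R'=B_1<0$, and Lemma \ref{lem:adm} applies with $X=b$.

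Under the second condition $U$ is superharmonic, and $\partial_zU=b_2(R)R'<0$ on the bottom. So $U$ is nonconstant and attains its minimum on the top, where it vanishes. Hopf's lemma gives $B_2=\partial_zU<0$ on the top. Lemma \ref{lem:adm} applies with $X=ib$.
\end{proof}

We now show that a small patch of force near the bed can destroy all large waves.

\begin{prop}[Nonexistence]\label{prop:non}
Let $y_0=he^{-2/h}/8$ and $P=iy_0/2$. Let $\varrho\ge0$ be a smooth function on $\T\times\R$ with integral $1$ that is radial about $P$ and supported within distance $\min(y_0,1)/4$ of $P$. Take $\phi=0$ and $f=-\varrho\,(c,g)$. Then \eqref{ell} holds, and there is no classical wave if $\kappa$ exceeds a constant depending only on $h$.
\end{prop}

\begin{proof}
Both $f_1$ and $f_2$ are nonpositive, so \eqref{ell} holds. We have $b_\kappa=(1+\kappa\varrho)b_0$ with $b_0=-(c+ig)$.

Let $\psi$ be a classical wave. Apply \eqref{koebe} and Koebe's one-quarter theorem on discs of radius $h/2$ centered on $\R$. This shows that the image of $\{0<z<h/2\}$ contains $\{0<y<y_0\}$, and hence the support of $\varrho$. On $\{|z|\le h/2\}$ we have $|R'|\le K=16e^{2/h}$. Thus $\xi=R^{-1}(P)$ satisfies $|R'(\xi)|\le K$ and $\Im\xi\ge y_0/2K$.

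Use \eqref{moment} with $V_s=\cos2\pi(\zeta-s)$, where $s\in\R$. On the bottom $V_s$ is real with mean zero and $\Im\Theta$ is constant. So the right side of \eqref{moment} is purely imaginary. A change of variables and the mean value property give $\int_S\varrho(R)\overline{R'}V_s=V_s(\xi)/R'(\xi)$. Therefore
\begin{equation}\label{obstr}
\kappa\Re\frac{b_0V_s(\xi)}{R'(\xi)}=-\Re\Big(b_0\int_S\overline{R'}V_s\Big).
\end{equation}
As $s$ varies, $V_s(\xi)$ traces an ellipse about $0$ with minor semiaxis $\sinh(2\pi\Im\xi)$. For some $s$ the left side of \eqref{obstr} is thus at least $\kappa|b_0|K^{-1}\sinh(\pi y_0/K)$.

On the other hand, $R'=\sum_nr_ne^{2\pi in\zeta}$ with $|r_n|\le\int_\T|R'(w)|\,dw=1$. Only $r_{\pm1}$ contribute to the right side of \eqref{obstr}, which is therefore at most $|b_0|\sinh(4\pi h)/4\pi$. This bounds $\kappa$.
\end{proof}

\subsection{Irrotational forcing}

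A \emph{potential with increment $a$} is a function $F\in C^3(\R^2)$ with $F(x+1,y)=F(x,y)+a$. If $\curl f=0$, then $b_\kappa=-\nabla F$ for such a potential. If $f=0$, we may take $F=cx+gy+\kappa\phi$ and $a=c$. We speak of solutions and waves for $F$ when $b_\kappa$ is replaced by $-\nabla F$ in \eqref{P}, and $c$ by $a$ in \eqref{gen}.

\begin{lem}[Reduction to a Riemann--Hilbert problem]\label{lem:RH}
A function $\psi$ is a solution for $F$ if and only if, for some $\lambda\in\R$,
\begin{equation}\label{RH}
F(R(w+ih))=aw+\lambda\qquad\text{for all }w\in\R.
\end{equation}
In this case $\Theta=a(\zeta-ih)+\lambda-F(R)$, and
\begin{equation}\label{dRH}
\nabla F(R)\cdot R'=a\quad\text{on the top}.
\end{equation}
\end{lem}

\begin{proof}
We have $2\dbar(F\circ R)=\nabla F(R)\overline{R'}$. So if $\Theta$ solves \eqref{P}, then $\Theta+F(R)$ is holomorphic. Its imaginary part is periodic, zero on the top, and constant on the bottom, hence a multiple of $z-h$. Comparing increments gives $\Theta+F(R)=a(\zeta-ih)+\lambda$, and \eqref{RH} follows. Conversely, under \eqref{RH} this formula defines a solution of \eqref{P}. Differentiating \eqref{RH} gives \eqref{dRH}.
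\end{proof}

The next result needs no ellipticity at all.

\begin{prop}[Uniqueness and ordering]\label{prop:slide}
Let $a>0$. For each $h$ there is at most one generalized wave for $F$. Classical waves with conformal depths $h_1<h_2$ have domains $\Omega_1\subsetneq\Omega_2$.
\end{prop}

\begin{proof}
Let $R_1,R_2$ be generalized waves of the same depth, with constants $\lambda_1,\lambda_2$. Put
\[
U_j=aw+\lambda_j-F(R_j),\qquad s_0=(\lambda_2-\lambda_1)/a,\qquad G_s(\zeta)=R_1(\zeta+s)-R_2(\zeta)\quad(s\in\R).
\]
At a zero of $G_s$ with $z\ge0$ we have $U_1(\zeta+s)-U_2(\zeta)=a(s-s_0)$. The functions $U_j$ tend to zero uniformly at the top, and the zeros of $G_s$ are symmetric about $\R$. So, locally uniformly in $s\ne s_0$, these zeros stay in a compact part of the cylinder $\T\times(-h,h)$. By the argument principle their number is locally constant in $s\ne s_0$. It is zero for large $|s|$, because $G_s-s$ is bounded.

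On $\R$ the real function $G_s$ is therefore positive for $s>s_0$ and negative for $s<s_0$. Hence $G_{s_0}=0$. Taking means gives $s_0=0$, so $R_1=R_2$.

For the ordering, consider instead $G_s(\zeta)=R_2(\zeta+s+i(h_2-h_1))-R_1(\zeta)$ on $\T\times[0,h_1]$. It has positive imaginary part on the bottom, and by \eqref{RH} it can vanish on the top for only one value of $s$. As above, it has no zeros for any other $s$. By Hurwitz's theorem it has no interior zeros for that value either.

This says that the functions $h_j-\Im R_j^{-1}$, $j=1,2$, never agree in $\Omega_1\cap\Omega_2$. Near the bed the second is the larger. Suppose that $\Omega_1\not\subset\Omega_2$, and follow a path in $\Omega_1$ from near the bed to its first point outside $\Omega_2$. The second function tends to zero along this path, while the first stays positive. So they agree somewhere, a contradiction. Finally $\Omega_1\ne\Omega_2$, since their conformal moduli differ.
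\end{proof}

For $j\in\{0,1\}$, let $\mathcal H^j$ be the space of periodic holomorphic functions in $C^{j,\alpha}(\overline S)$ that are real on the bottom.

\begin{lem}[The linear problem]\label{lem:lin}
Let $N\in C^{j,\alpha}(\T;\C\setminus\{0\})$ have winding number zero. Then
\[
L:\mathcal H^j\times\R\to C^{j,\alpha}(\T),\qquad L(V,\mu)=N\cdot V(\cdot+ih)-\mu,
\]
is onto and has a one-dimensional kernel. If $L(V,0)=0$ and $V\not\equiv0$, then $V$ has no zero in $\overline S$.
\end{lem}

\begin{proof}
Write $N=|N|e^{i\gamma}$, where $\gamma$ is periodic with mean $\gamma_0$. Put $\Lambda=\mathcal E(\gamma-\gamma_0)\in\mathcal H^j$ and $V=e^\Lambda W$. The equation $L(V,\mu)=k$ becomes
\begin{equation}\label{const}
\Re(e^{-i\gamma_0}W)=\sigma(k+\mu)\quad\text{on the top},\qquad\sigma=e^{-\Re\Lambda}/|N|>0.
\end{equation}
Expand $W=\sum_np_ne^{2\pi in\zeta}$, where $p_{-n}=\overline{p_n}$. The left side of \eqref{const} has Fourier coefficients $\cosh(2\pi nh+i\gamma_0)p_n$, and $\Im W(\cdot+ih)$ has coefficients $i\sinh(2\pi nh)p_n$. For $n\ne0$ the ratio of the two multipliers is $\sin\gamma_0-i\cos\gamma_0\coth(2\pi nh)$. This never vanishes, and it differs from $\sin\gamma_0-i\cos\gamma_0\operatorname{sgn}n$ by an exponentially small amount. The Hilbert transform is bounded on H\"older spaces, so the nonzero modes of \eqref{const} determine $W-p_0\in\mathcal H^j$ uniquely from $(k,\mu)$.

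The zero mode reads
\[
p_0\cos\gamma_0-\mu\int_\T\sigma=\int_\T\sigma k.
\]
This is one nontrivial linear equation for the two real unknowns $p_0$ and $\mu$, which proves the first assertion. If $k=0$ and $\mu=0$, then $W=p_0$ and $V=p_0e^\Lambda$.
\end{proof}

Suppose that $\psi$ solves \eqref{RH} and that $N=\nabla F(R(\cdot+ih))\in C^{1,\alpha}$ is nonvanishing with winding number zero. The kernels for $j=0$ and $j=1$ are nested and one-dimensional, so they coincide. By \eqref{dRH} they are spanned by $(R',a)$. In particular $R'\in C^{1,\alpha}(\overline S)$.

The map $(\psi,\lambda)\mapsto F(R_\psi(w+ih))-aw-\lambda$ is of class $C^1$ from $\mathring C^{1,\alpha}(\T)\times\R$ to $C^{1,\alpha}(\T)$. Its derivative is the restriction of $L$ to the pairs $(V,\mu)$ in which $V$ has mean zero. Since $R'$ has mean $1$, these pairs form a complement of the kernel. Hence
\begin{equation}\label{iso}
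\text{the linearization of \eqref{RH} in $(\psi,\lambda)$ is an isomorphism.}
\end{equation}

\begin{prop}[A priori estimate for potentials]\label{prop:pot}
Suppose that
\begin{equation}\label{nondeg}
0<\delta\le|\nabla F|\le M\quad\text{and}\quad|\nabla^2F|\le M\quad\text{in }\{y\ge0\}.
\end{equation}
Then every classical wave for $F$ satisfies $\|\psi\|_{C^{1,\beta}}\le C(M,\delta,h,\beta)$ for $0<\beta<1$.
\end{prop}

\begin{proof}
Recall that $U=aw+\lambda-F(R)$ vanishes on the top, and note that $|a|\le M$.

\emph{Step 1: $U$ is bounded.} By injectivity,
\[
\int_S\frac{|R'|^2}{(1+\Im R)^2}\le\int_0^\infty\frac{dy}{(1+y)^2}=1.
\]
So some vertical segment $\{w=w_0\}$ has $\int_0^h|R'|(1+\Im R)^{-1}dz\le\sqrt h$. On it $1+\Im R\le e^{\sqrt h}$, and its image has length at most $\sqrt he^{\sqrt h}$.

Consider the rectangle $[w_0,w_0+1]\times[0,h]$. The images of its vertical sides have bounded length, the image of its bottom has length $1$, and \eqref{RH} holds on its top. So $F\circ R$ has bounded oscillation on its boundary. Since $F\circ R$ has no critical points, its oscillation on the whole rectangle obeys the same bound. Hence $|U|\le C$.

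\emph{Step 2: $R'$ is bounded.} We have $\Delta U=-|R'|^2\Delta F(R)$ and $\delta|R'|\le|\nabla U|+M$. Therefore $|\Delta U|\le K(1+|\nabla U|^2)$ with $K=K(M,\delta)$. We use the standard exponential barrier \cite[Chapter 14]{GT}. By Step 1, the functions $e^{\pm KU}-1$ are bounded and have Laplacian at least $-C$. They vanish on the top. Comparison with a quadratic polynomial in $z$ gives
\[
\pm KU\le e^{\pm KU}-1\le C(h-z).
\]
So $|\nabla U|\le C$ on the top, and hence $|R'|\le C$ there. By reflection and the maximum principle, $|R'|\le C$ in $S$.

\emph{Step 3.} Now $\nabla\Theta$ is bounded. On half-discs of a fixed small radius, $\nabla F(R)$ stays within $\delta/2$ of its value at the center. Proposition \ref{prop:reg} completes the proof.
\end{proof}

\begin{prop}[Continuation]\label{prop:cont}
Let $F_t$, $0\le t\le1$, be potentials that depend continuously on $t$ in $C^3_{\rm loc}$ and satisfy \eqref{nondeg} uniformly. Suppose that $F_0$ is affine in $\{y\ge0\}$. Then each $F_t$ has exactly one classical wave, and \eqref{iso} holds at it.
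\end{prop}

\begin{proof}
The homotopy to $F_0$ shows that $\nabla F_t$ has winding number zero along every closed curve in $\T\times[0,\infty)$. So Lemma \ref{lem:lin} and \eqref{iso} apply to every solution in $\overline{\cU}$. Let $\mathcal S$ be the set of pairs $(t,\psi)$ such that $\psi$ is a classical wave for $F_t$.

We claim that $\mathcal S$ is compact. By Proposition \ref{prop:pot} with $\beta>\alpha$, any sequence in $\mathcal S$ has a subsequence that converges to a solution $(t,\psi)$ with $\psi\in\overline{\cU}$. If the increment of $F_t$ is nonzero, then \eqref{dRH} and Lemma \ref{lem:adm} with $X=\nabla F_t$ give $\psi\in\cU$. If it is zero, then $L(R',0)=0$, so $R'$ has no zeros by Lemma \ref{lem:lin}. On the top $R'$ is then orthogonal to $\nabla F_t$, and Lemma \ref{lem:adm} applies with $X=i\nabla F_t$. This proves the claim.

By \eqref{iso}, the implicit function theorem, and the openness of $\cU$, the projection $\mathcal S\to[0,1]$ is a local homeomorphism. By compactness, the number of points in a fiber is finite and independent of $t$.

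For $t=0$ the vector $N$ is constant, and \eqref{RH} says that $(\mathcal E\psi,\mu)\in\ker L$ for some $\mu$. This kernel is spanned by $(1,\Re N)$, while $\mathcal E\psi$ has mean zero. So the fiber consists of the single point $\psi=0$.
\end{proof}

\section{Further refinements}\label{sec:further}

\subsection{Waves without ellipticity}

In this subsection the hypotheses of Theorem \ref{T4} hold. Put $\ell=cx+gy$ and $F=\ell+\kappa\phi$. After changing $\phi$ below the bed, we may assume that $F=\ell$ for $|y|\ge H-2$, for some $H>2$. The idea is to level the hills and hollows of $F$, and then to show that the surface never enters them.

\begin{prop}[Existence of generalized waves]\label{prop:weak}
For every $\kappa\ge0$ and $h>0$ there is a generalized wave, and it depends continuously on $\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1: removal of critical points.} Choose smooth potentials $F^n\to F$ uniformly, with a common Lipschitz constant $M$ and with $F^n=\ell$ for $|y|\ge H-1$. By Sard's theorem, $F^n$ has an increasing sequence of regular values $(t_j)_{j\in\Z}$ with $t_{j+n}=t_j+c$ and $t_{j+1}-t_j\le2c/n$.

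Outside a compact set, $\{F^n=t_j\}$ coincides with the line $\{\ell=t_j\}$. It therefore has exactly one noncompact component $\Gamma_j$. The curves $\Gamma_j$ are disjoint and ordered from left to right, and $\nabla F^n$ points to the right of each. Together with the lines $y=\pm H$, the curves $\Gamma_j$ and $\Gamma_{j+1}$ bound a curvilinear rectangle.

Near the boundary of this rectangle choose a function $Y$ that equals $y$ near the horizontal sides and has positive derivative along $\Gamma_j$ and $\Gamma_{j+1}$. Then $(F^n,Y)$ maps a collar of the boundary diffeomorphically onto a collar in $[t_j,t_{j+1}]\times[-H,H]$. By the smooth Schoenflies theorem, after shrinking the collar it extends to a diffeomorphism of the rectangles. Replace $F^n$ by the first component of this diffeomorphism. We do so in each rectangle, periodically in $j$.

The result is a smooth potential $F_n$ with increment $c$ and no critical points. It equals $\ell$ for $|y|\ge H$, equals $F^n$ on every $\Gamma_j$, and takes values in $[t_j,t_{j+1}]$ between $\Gamma_j$ and $\Gamma_{j+1}$. Considering the first and last of these curves that meet a segment $PP'$, we obtain
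\begin{equation}\label{almostlip}
|F_n(P)-F_n(P')|\le M|P-P'|+4c/n.
\end{equation}
Along a subsequence, $F_n$ therefore converges uniformly to a Lipschitz function $\tilde F$, and $\tilde F-\ell$ is bounded.

If $\tilde F(P)\ne F(P)$, then $F_n\ne F^n$ throughout a fixed disc about $P$ for all large $n$. This disc misses every $\Gamma_j$, so $F_n$ oscillates by at most $2c/n$ on it. Thus
\begin{equation}\label{dich}
\tilde F\text{ is locally constant on }\{\tilde F\ne F\}.
\end{equation}

\emph{Step 2: approximate waves.} Proposition \ref{prop:cont}, applied to $F_n(x,y+(1-t)H)$, gives a classical wave $R_n$ for $F_n$, with constant $\lambda_n$. Let $y_n=\max\Im R_n$. The maximum principle gives $\Im R_n\le y_nz/h$, with equality at the crest. So $R_n'$ is real and at least $y_n/h$ there. If $y_n>H$, then \eqref{dRH} gives $R_n'=1$ at the crest. Hence $y_n\le\max(h,H)$, and the areas $\int_S|R_n'|^2$ are bounded.

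The function $F_n\circ R_n$ has no critical points, so its oscillation on a half-disc equals that on the boundary. By \eqref{LA}, \eqref{almostlip}, and \eqref{RH}, we get for small $h-z$ that
\begin{equation}\label{modulus}
|F_n(R_n(w+iz))-cw-\lambda_n|\le C|\log(h-z)|^{-1/2}+C/n.
\end{equation}

\emph{Step 3: the limit.} By Lemma \ref{lem:K} and \eqref{modulus}, along a subsequence $R_n\to R\in\cK$ and $\lambda_n\to\lambda$. The limit satisfies \eqref{gen} with $\tilde F$ in place of $F$. Since $\Im R$ and $\tilde F-\ell$ are bounded, so is $R-\zeta$.

It remains to show that $\tilde F=F$ on $\Sigma$. Let $Q=c(R^{-1}-ih)+\lambda$ on $\Omega=R(S)$, so that $Q-\tilde F\to0$ at $\Sigma$. Suppose that $\tilde F(P)\ne F(P)$ at some $P\in\Sigma$. By \eqref{dich}, $\tilde F$ equals a constant $t$ on a disc about $P$. Extend $Q-t$ by zero to this disc. The extension is continuous, and it is holomorphic off its zero set. By Rad\'o's theorem it is holomorphic. It is nonconstant, it vanishes at $P$, and its imaginary part is nonpositive. This contradicts the open mapping theorem, and so $R$ is a generalized wave.

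By Proposition \ref{prop:slide}, the limit does not depend on the choices made. If $\kappa_k\to\kappa$, choose for each $k$ an approximate wave for $\kappa_k$, of index $n_k\to\infty$, whose distance from the generalized wave for $\kappa_k$ tends to zero. Steps 1--3 apply to this diagonal sequence and show that it converges to the wave for $\kappa$. This proves continuity.
\end{proof}

\begin{prop}[Regularity away from the zeros of $b_\kappa$]\label{prop:weakreg}
Let $R$ be a generalized wave, and let $P\in\Sigma$ satisfy $\nabla F(P)\neq0$. Define $\zeta_0=w_0+ih$ by $cw_0+\lambda=F(P)$. Then $R$ is of class $C^{1,\alpha}$ up to the top near $\zeta_0$, and near $P$ the set $\Sigma$ is an embedded arc parametrized by $R$.
\end{prop}

\begin{proof}
The function $\Theta=c(\zeta-ih)+\lambda-F(R)$ is continuous on $\overline S$, vanishes on the top, and satisfies $2\dbar\Theta=-\nabla F(R)\overline{R'}$. It belongs to $H^1(S)$ because $\Omega$ has finite area. By \eqref{gen}, $R(\zeta)\to P$ forces $\zeta\to\zeta_0$.

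We first show that $R$ is continuous at $\zeta_0$. Choose $r,\delta>0$ with $|\nabla F|\ge\delta$ on the disc $B(P,2r)$. Let $D_\rho=D_\rho(\zeta_0)$ and $\ep_\rho=\sup_{D_\rho}|\Theta|$, so that $\ep_\rho\to0$ as $\rho\to0$. For small $\rho$, at the points of $D_\rho$ where $R\in B(P,2r)$ we have
\[
\Delta|\Theta|^2=2|\nabla\Theta|^2-2|R'|^2\Delta F(R)\Re\Theta\ge\tfrac12\delta^2|R'|^2.
\]
Let $\xi\in D_\rho$ with $q=R(\xi)\in B(P,r)$. Then $|\Theta|^2-\delta^2|R-q|^2/8$ is subharmonic on $\{\zeta\in D_\rho:|R-q|<r\}$. It is positive at $\xi$, since $\Im\Theta(\xi)\neq0$. Its upper limits on the top are nonpositive, and for small $\rho$ it is negative where $|R-q|=r$. So it is positive at a point of the curved side of $D_\rho$. Hence $q$ lies within $3\ep_\rho/\delta$ of the image of that side.

By \eqref{LA}, the length of this image tends to zero along a sequence $\rho\to0$. Along that sequence the diameter of $R(D_\rho)\cap B(P,r)$ tends to zero. The set $R(D_\rho)$ is connected and has $P$ in its closure, so it shrinks to $P$. This proves continuity at $\zeta_0$.

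On a small half-disc, $\nabla F(R)$ is therefore close to $\nabla F(P)$. Proposition \ref{prop:reg} gives $C^{1,\alpha}$ regularity there. Then \eqref{RH} and \eqref{dRH} hold near $w_0$, so $R$ is an embedding of that part of the top. Finally, by \eqref{gen}, every point of $\Sigma$ near $P$ is a limit of values of $R$ at a point of the top near $\zeta_0$. It thus lies on this arc.
\end{proof}

Singular waves do occur. Suppose that $\phi$ also vanishes near the bed and that $b_\kappa$ has a zero above the bed. If the wave were classical for every $h$, then \eqref{dRH} would give $N\cdot R'>0$, so $N$ would have winding number zero. By \eqref{iso} and uniqueness, the surfaces would depend continuously on $h$. They are flat for small and for large $h$, so one of them would pass through the zero, contrary to \eqref{dRH}.

\subsection{Unbounded pressures and prescribed mean depth}

\begin{lem}[A height bound]\label{lem:height}
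Let $f=0$ and $g>0$, and let $\phi$ be only locally $C^4$, with $\partial_2\phi\ge0$. For fixed $h$ and bounded $\kappa$, the heights of classical waves are uniformly bounded.
\end{lem}

\begin{proof}
Let $G\subset\R^2$ be the image of the open rectangle in Step 1 of the proof of Proposition \ref{prop:pot}. That step uses bounds on $\nabla F$ only in $\{0\le y\le e^{\sqrt h}\}$. It shows that, after a translation by an integer, $F$ is bounded on $G$ and $\partial G\setminus\Sigma\subset\{|x|<x_0\}$, with uniform constants.

Put $Q=c(R^{-1}-ih)+\lambda$, so that $Q=F$ on $\Sigma$. For $|x|>x_0$, each component $\gamma$ of the vertical slice of $G$ at $x$ has both ends on $\Sigma$. Since $\partial_2F\ge g$, we get $g|\gamma|\le\int_\gamma|Q'|$, and hence $g^2|\gamma|\le\int_\gamma|Q'|^2$. If $c=0$ there are thus no such components.

If $c>0$, let $E(x)\le c^2h$ be the integral of $|Q'|^2$ over the part of $G$ to the right of $x$. The harmonic function $\Im Q$ vanishes on $\Sigma$. By Green's formula and Wirtinger's inequality, for almost every $x>x_0$,
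\[
E(x)\le\sum_\gamma|\gamma|\int_\gamma|Q'|^2\le g^{-2}E'(x)^2.
\]
So $E$ vanishes, and $G$ is empty, beyond $x_0+2c\sqrt h/g$. The same argument works on the left. Thus $x$ is bounded on $G$, and so is $gy\le F(x,y)-F(x,0)$.
\end{proof}

\begin{prop}[Graphs and the shallow limit]\label{prop:graph}
Under the hypotheses of Theorem \ref{T5}, the classical wave of depth $h$ has a graphical surface $y=\eta_h(x)$. Moreover $\eta_h>\eta_*$, and $\eta_h\to\eta_*$ uniformly as $h\to0$.
\end{prop}

\begin{proof}
Here $\partial_2F=g$. Proposition \ref{prop:cont} gives a unique wave for each $\kappa$, continuous in $\kappa$. At $\kappa=0$ we have $\Re R'=1$. Suppose that $\min_{\overline S}\Re R'$ first reaches zero at some $\kappa$. The minimum is attained on the top, and there $\Re R'=\partial_w\Re R'=0$. Recall that $R'\in C^{1,\alpha}(\overline S)$, and differentiate the identity
\[
(c+\kappa\phi'(\Re R))\Re R'+g\Im R'=c
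\]
along the top. At the minimum this gives $\partial_z\Re R'=-\partial_w\Im R'=0$, which contradicts Hopf's lemma. So $\Re R'>0$, and the surface is a graph.

By \eqref{RH}, the function $T(x)=F(x,\eta_h(x))=F(x,0)+g\eta_h(x)$ is increasing. It exceeds $F(x,0)$, and so
\[
T(x)>T_*(x):=\max_{x'\le x}F(x',0)=F(x,0)+g\eta_*(x).
\]
Thus $\eta_h>\eta_*$. The mean of $\Im R$ on the top is $h$, so \eqref{RH} also gives $\int_0^1\eta_h\,dT=ch$.

Fix $x$ and $\ep>h$. Let $x'\le x$ be the largest point with $\eta_h(x')\le\ep$. It exists, and $x-x'<1$, because $\min\eta_h\le h$. Then $T(x)-T(x')\le ch/\ep$ and $T(x')\le T_*(x)+g\ep$. Hence $\eta_h-\eta_*\le\ep+ch/(g\ep)$. Let $h\to0$ and then $\ep\to0$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{T1}]
The first item is Proposition \ref{prop:apriori}. If $\cC$ consists of classical waves, then $\kappa$ is unbounded on $\cC$, by the first item and the unboundedness of $\cC$. By connectedness, $\kappa$ takes every nonnegative value.

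Otherwise the classical waves form a nonempty, proper, relatively open subset of $\cC$. This subset cannot be relatively closed. So a sequence of classical waves converges to a solution with $\psi\in\overline{\cU}\setminus\cU$, and Lemma \ref{lem:adm}(1) describes the limit. Under \eqref{signs}, Proposition \ref{prop:sign} excludes such a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\kappa<\kappa_*$, apply Proposition \ref{prop:cont} to the potentials of $b_{t\kappa}$, $0\le t\le1$. On the top, $R_\psi=w+ih+i\psi+\mathsf H_h\psi$, where $\mathsf H_h$ has symbol $-i\coth(2\pi nh)$ and is smooth in $h$. So \eqref{iso} gives $C^1$ dependence on $(\kappa,h)$.

Under \eqref{ell} we have $|b_\kappa|\ge\delta$ for all $\kappa$, so $\kappa_*=\infty$. The curve of classical waves is closed, and by \eqref{iso} it is open in the set of all solutions. It therefore contains $\cC$. Since $\cC$ is connected and unbounded, the two coincide.

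Finally, let $f=0$ and let $\phi$ be only locally $C^4$. Under the first condition in \eqref{ell}, Lemma \ref{lem:height} confines the waves with bounded $\kappa$ to a compact slab. The proofs of Propositions \ref{prop:pot} and \ref{prop:cont} then use \eqref{nondeg} only in that slab. Under the second condition, periodicity forces $\phi=\phi(y)$. Then $\psi=0$ is a classical wave for every $\kappa$, it is unique by Proposition \ref{prop:slide}, and \eqref{iso} holds at it because $N$ is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first item follows from Proposition \ref{prop:non} and Theorem \ref{T1}. In the second,
\[
\nabla F=\Big(1+\frac{2\pi\kappa}c\cos2\pi(x+gy/c)\Big)(c,g).
\]
So $\kappa_*=c/2\pi$, and for $\kappa\ge\kappa_*$ the gradient vanishes on a line $\{x+gy/c=\text{const}\}$. Every surface meets this line, which contradicts \eqref{dRH}.
\end{proof}

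\begin{proof}[Proof of Theorem \ref{T4}]
Existence, continuity, uniqueness, and local regularity are Propositions \ref{prop:weak}, \ref{prop:slide}, and \ref{prop:weakreg}. By \eqref{dRH}, the surface of a classical wave contains no zero of $b_\kappa$.

Conversely, suppose that $\Sigma$ contains no such zero. At each point $w_0+ih$ of the top, $R$ has a cluster value $P\in\Sigma$, and $F(P)=cw_0+\lambda$. So Proposition \ref{prop:weakreg} gives $R\in C^{1,\alpha}(\overline S)$. Then \eqref{RH} holds, and Lemma \ref{lem:adm} with $X=\nabla F$ shows that the wave is classical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T2} and Proposition \ref{prop:graph}, the classical waves are the graphs $\eta_h$, one for each $h>0$. Their mean depth $m(h)=\int_S|R'|^2$ is continuous in $h$, and it is strictly increasing by Proposition \ref{prop:slide}. Since $\int_SR'=h$, we have $m(h)\ge h$. By Proposition \ref{prop:graph}, $m(h)\to\int_\T\eta_*$ as $h\to0$. So $m$ is a bijection from $(0,\infty)$ onto $(\int_\T\eta_*,\infty)$.
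\end{proof}

\end{document}
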